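\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\e}{\mathrm e}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rot}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[All links in one decaying steady Euler flow]{All knots and links in one decaying steady solution of the Euler equation}
\author{Claude}
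\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a steady solution of the incompressible Euler equation in $\RR^3$ that decays as $1/|x|$ and realizes every locally finite link, finite or infinite, as a set of stable periodic stream (and vortex) lines. The solution is a Beltrami field, and in this class the decay is optimal. For any one link fixed in advance, the realizing diffeomorphism can be taken close to the identity on a given ball. Closeness on the whole space is, in general, incompatible with any prescribed bound on the growth of the field. We also show that every ABC flow in a certain open set of parameters realizes all locally finite links.
\end{abstract}
\maketitle

\section{Introduction}

A steady flow of an ideal incompressible fluid in $\RR^3$ is a solution of the stationary Euler equation
\[
(u\cdot\nabla)u=-\nabla P\,,\qquad \Div u=0\,.
\]
The trajectories of $u$ are its {\em stream lines}, and those of $\rot u$ are its {\em vortex lines}. The two families coincide for {\em Beltrami fields}, which are defined by the equation $\rot u=\la u$ with a constant $\la\neq0$ and solve the Euler equation with $P=-|u|^2/2$.

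The question of which knots and links these lines can form goes back to Kelvin and was revived by Moffatt~\cite{Mo85}. Using the universal templates of~\cite{Gh97}, Etnyre and Ghrist~\cite{EG00} found a steady flow containing all finite links on a sphere with a specially built metric, and asked for such a flow in Euclidean space.

The two basic Euclidean results, which are the closest to ours, are due to Enciso and Peralta-Salas. In~\cite{EP12} they proved that each locally finite link is mapped by a $C^r$-small diffeomorphism onto a set of hyperbolic stream lines of some Beltrami field. Nothing is known about the growth of that field at infinity. In~\cite{EP15} they realized each {\em finite} link by elliptic stream lines inside thin vortex tubes of a Beltrami field that decays as $1/|x|$. Later work has produced much richer dynamics in bounded regions~\cite{ELP20,BFP23}, has shown that random Beltrami fields contain all knot types almost surely~\cite{EPR23}, and has given steady flows with nonconstant Bernoulli function in knotted solid tori~\cite{EPP26}.

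To our knowledge, it has remained unknown whether a general infinite link can be realized by a bounded steady flow, let alone by a decaying one. Moreover, the field of~\cite{EP12} depends on the link. For finite links one removes this dependence by placing countably many of them side by side, but that is impossible for infinite links (Example~\ref{E.diag}). In this paper we remove both limitations.

By a {\em link} we mean a locally finite union of disjoint smooth oriented knots in $\RR^3$. Diffeomorphisms are smooth and preserve orientation. We call a periodic orbit of a divergence-free field {\em stable} if it is elliptic, its multipliers are not roots of unity of order at most~$4$, and the first Birkhoff invariant of its return map is nonzero. This property survives small divergence-free perturbations. By Moser's twist theorem~\cite{SM71}, such an orbit is enclosed by arbitrarily thin invariant tori. For a Beltrami field it is therefore the core of a family of vortex tubes.

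\begin{theorem}\label{T.main}
For each $\la\neq0$ there is a solution of $\rot u=\la u$ in $\RR^3$ such that:
\begin{enumerate}
\item $|D^\alpha u(x)|\leq C_\alpha/(1+|x|)$ for every multiindex $\alpha$.
\item For every locally finite link $L$ there is a diffeomorphism $\Phi_L$ of $\RR^3$ such that $\Phi_L(L)$ is a set of stable periodic stream lines of $u$.
\end{enumerate}
Moreover, given a link $L_0$, a closed ball $\BB$, an integer $r$ and $\delta>0$, one can choose $u$ so that $\|\Phi_{L_0}-\id\|_{C^r(\BB)}<\delta$. If $L_0$ is finite, $\BB$ can be replaced by $\RR^3$.
\end{theorem}

The decay cannot be improved, since a Beltrami field that is $o(1/|x|)$ or has finite energy vanishes identically~\cite{Na14}. The restriction to a ball cannot be dropped either. A diffeomorphism that is $C^1$-close to the identity on $\RR^3$ is bi-Lipschitz, so the next result shows that the uncontrolled growth in~\cite{EP12} is forced by the global closeness obtained there.

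\begin{theorem}\label{T.sharp}
For every positive continuous function $G$ on $\RR^3$ there is a locally finite link that no bi-Lipschitz homeomorphism of $\RR^3$ maps onto a set of periodic stream lines of a Beltrami field with $|u|=O(G)$.
\end{theorem}

If one only asks for a bounded solution and does not require stability, the field can be written down. It is one of the ABC flows~\cite{Do86}
\begin{equation}\label{ABC}
U=(A\sin x_3+C\cos x_2,\ B\sin x_1+A\cos x_3,\ C\sin x_2+B\cos x_1)\,,
\end{equation}
which satisfy $\rot U=U$.

\begin{theorem}\label{T.ABC}
Let $(A,B,C)=(\sqrt2\,\ep,1+\ep,1-\ep)$ with $\ep>0$ small enough. Then $U$ has no zeros, and every locally finite link is mapped by some diffeomorphism of $\RR^3$ onto a set of periodic stream lines of $U$. The latter property is shared by every smooth vector field $X$ with $\sup|X-U|\leq\ep^2$.
\end{theorem}

We do not settle whether smooth steady flows of finite energy, which exist~\cite{Ga19} but are never Beltrami fields, can contain arbitrary knots.

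Section~\ref{S.strategy} outlines the argument. Theorem~\ref{T.main} is derived in Section~\ref{S.proof} from five intermediate results, which are proved in Sections~\ref{S.orbits}--\ref{S.stable}. Theorems~\ref{T.sharp} and~\ref{T.ABC} are proved in Section~\ref{S.examples}.

\section{Strategy of proof}\label{S.strategy}

The method of~\cite{EP12} builds a local solution near each component of the link and then applies a Runge theorem infinitely many times, each time losing control of the size of the field. We go the other way around: we start from a fixed field and move the link to it. There are six steps.

\begin{enumerate}
\item The ABC flow of Theorem~\ref{T.ABC} has a lattice of nearly vertical saddle-type trajectories, alternately ascending and descending, joined by nearly horizontal connections. In Step~1 we show that the simple circuits of this network are followed by periodic orbits of any nearby field, with a tolerance that does not depend on the circuit. If the coefficient $A$ is lowered near one connection, the orbit disappears, and on the way it becomes degenerate.

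\item In Step~2 we show that every link can be drawn in the part of the network that lies in a narrow cone. Only countably many model knots are needed for the components.

\item In Step~3 we construct a Beltrami field with optimal decay that resembles $|x|^{-4}U$ in this cone. A positive factor does not change the trajectories, so this field already contains all links. We also construct beams that lower $A$ locally.

\item In Step~4 we prove a Runge theorem in which the approximating field is negligible in the cone. It lets us prescribe finitely many components without damaging the network.

\item In Step~5 we perturb degenerate orbits into stable ones.

\item In Step~6 we stabilize the model knots one at a time. Each one is stretched to a remote point, where the field is so weak that a tiny beam makes the orbit degenerate.
\end{enumerate}

Several ingredients adapt known ideas. Step~1 combines a Melnikov-type computation with isolating blocks, as in the theory of slow-fast systems~\cite{Ca77}. Orbits of ABC flows that travel along the separatrices, for $B=C$ and small $A$, were studied in~\cite{MXYZ16}. Step~2 extends grid diagrams~\cite{Cr95} to infinite links. Step~4 uses the duality argument of Lax and Malgrange, and for compact sets it is the approximation theorem of~\cite{EP15}. Step~5 uses the Cauchy--Kowalewski approach of~\cite{EP12}; related perturbation results for Beltrami fields appear in~\cite{BFP23}.

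\section{Proof of the main theorem}\label{S.proof}

Replacing $u$ by $u(\la x)/\la$ reduces the theorem to the case $\la=1$, which we assume until Section~\ref{S.examples}. Let $\cV$ be the Banach space of Beltrami fields on $\RR^3$ with
\[
\|u\|:=\sup\,(1+|x|)\,|u(x)|<\infty\,.
\]
Since $\Delta u=-u$, the derivatives of a Beltrami field at a point are controlled by its supremum on a ball around that point. In particular, all fields in $\cV$ satisfy~(i).

We identify polygons with the smooth knots obtained by rounding their corners. We use freely that an isotopy of a knot in an open set extends to an ambient isotopy with compact support in that set~\cite[Chapter 8]{Hi76}.

\subsubsection*{Step 1 (Periodic orbits near an ABC flow)}

Let $U$ be as in Theorem~\ref{T.ABC} and let $V:=A(\sin x_3,\cos x_3,0)$. Introduce coordinates $(p,q,z)$ by
\[
x=(p-q,\ p+q-\pi/2,\ z-\pi/4)\,.
\]
The trajectories of $U-(1-b)V$ then satisfy
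\begin{equation}\label{system}
\dot p=H_q+\ep b\sin z\,,\qquad \dot q=-H_p+\ep b\cos z\,,\qquad \dot z=2H\,,
\end{equation}
where $H:=\sin p\sin q+\ep\cos p\cos q$. We say that a smooth field $X$ is {\em admissible} on a set, with {\em profile} $b$, if
\[
|X-U+(1-b)V|\leq\ep^2
\]
on that set and $b=b(p,q)$ is an $\ep$-Lipschitz function with values in $[0,1]$.

\begin{definition}
A {\em site} is a point $(p,q)\in\pi\ZZ^2$. It is even or odd according to the parity of $(p+q)/\pi$. A {\em step} is the oriented segment from an even site $\mathsf s$ to $\mathsf s\pm(\pi,0)$, or from an odd site $\mathsf s$ to $\mathsf s\pm(0,\pi)$.

A {\em bar} is a step placed at a height $z$ congruent modulo $2\pi$ to $\pi$, $0$, $-\pi/2$ or $\pi/2$, according as the step has direction $+p$, $-p$, $+q$ or $-q$. Its {\em box} is obtained by removing a length $1$ at both ends and thickening by $1$ on each side horizontally and by $2$ on each side vertically.

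A {\em post} is a segment $\{\mathsf s\}\times[z_1,z_2]$ with $z_2-z_1\geq10$, oriented upward if the site $\mathsf s$ is even and downward if it is odd. Its box is $(\mathsf s+[-1,1]^2)\times[z_1-3,z_2+3]$.

A {\em circuit} is a closed oriented polygon $c$, made alternately of bars and posts, whose boxes have pairwise disjoint interiors. The union of these boxes is denoted by~$N_c$.
\end{definition}

A smooth knot {\em follows} $c$ if it consists of one arc in each box, in the order given by~$c$, with two properties. First, each arc lies in the interior of its box except for its endpoints, which are interior points of end faces of boxes of bars. Second, the tangent to each arc has positive scalar product with the direction of the corresponding bar or post.

Both conditions are convex. Hence linear interpolation, with parametrizations that match the arcs, is an isotopy between any two knots that follow $c$. One such knot is obtained by slightly arching the bars of $c$ and rounding the corners. Thus {\em any knot that follows $c$ is isotopic to $c$ in the interior of $N_c$}.

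A periodic orbit is {\em degenerate} if $1$ is an eigenvalue of its linearized return map. The following result is proved in Section~\ref{S.orbits}.

\begin{theorem}\label{T.orbits}
If $\ep$ is small enough, the following holds for every circuit $c$.
\begin{enumerate}
\item If $X_0$ is admissible on $N_c$ and its profile is at least $3/4$ at all the sites of $c$, then $X_0$ has a periodic orbit that follows $c$.
\item Let $X_s$, $s\in[0,1]$, be a smooth family of admissible fields on $N_c$. Suppose that $X_0$ is as in (i) and that the profile of $X_1$ is at most $1/2$ at some site of $c$. Then some $X_s$ has a degenerate periodic orbit that follows $c$.
\end{enumerate}
\end{theorem}

\subsubsection*{Step 2 (Links in grid position)}

Given a small $\kappa\in(0,1)$ and a large $D$, define coordinates $(\xi,\eta)$ in the horizontal plane by
\[
p=D+D(\xi+\eta)/\kappa\,,\qquad q=D(\eta-\xi)\,.
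\]
Distances in $(p,q)$, and hence Euclidean ones, are at least $D$ times those in $(\xi,\eta)$. Set
\[
\Sigma:=\{\xi\geq0,\ \eta\geq0,\ |z|\leq140\}\,,\qquad \om:=(1,1,0)/\sqrt2\,.
\]
As $\kappa\to0$ and $D\to\infty$, we have $|x|\to\infty$ and $x/|x|\to\om$ uniformly on $\Sigma$.

\begin{definition}
A {\em grid link} is a union of closed oriented polygons whose vertices have positive integer coordinates $\xi,\eta$ and whose edges are of three kinds: {\em low} edges, parallel to the $\xi$-axis at height $z=0$; {\em high} edges, parallel to the $\eta$-axis at height $z=100$; and vertical edges joining a low edge to a high one. No two edges are collinear. A {\em grid knot} is a grid link with one component.
\end{definition}

There are countably many grid knots. The {\em region} $N(g)\subset\Sigma$ of a grid knot $g$ is the union of the following sets, where $I_j:=[j-\frac13,j+\frac13]$:
\begin{itemize}
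\item $[0,\infty)\times I_j\times[-40,40]$ for each low edge on the line $\eta=j$;
\item $I_i\times[0,\infty)\times[60,140]$ for each high edge on the line $\xi=i$;
\item $I_i\times I_j\times[40,60]$ for each vertical edge over $(i,j)$.
\end{itemize}
The regions of the components of a grid link are pairwise disjoint and form a locally finite family. The complement of their union is connected, since each of its points can be joined to its intersection with the plane $z=50$, which is connected. The next lemma is proved in Section~\ref{S.grid}.

\begin{lemma}\label{L.grid}
Every link is mapped onto a grid link by a diffeomorphism of $\RR^3$. Furthermore, if $D$ exceeds an absolute constant, then for every grid knot $g$ and every large enough integer $m$ there is a circuit $c$ such that:
\begin{enumerate}
\item The interior of $N(g)$ contains the unit neighborhood of $N_c$, and $c$ is isotopic to $g$ in this interior.
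\item In the coordinates $(\xi,\eta)$, some site of $c$ is within distance $1/20$ of the set $\{m+\frac12\}\times\ZZ$, and all the sites of $c$ are at distance at least $1/5$ from $\{m'+\frac12\}\times\ZZ$ for every integer $m'<m$.
\end{enumerate}
\end{lemma}

\subsubsection*{Step 3 (Damping the ABC flow)}

We write $x'=(x_1,x_2)$. The following fields are constructed in Section~\ref{S.damp}.

\begin{theorem}\label{T.damp}
There is a field $u_*\in\cV$ such that
\[
|x|^4u_*(x)-U(x)\to0\qquad\text{as } |x|\to\infty \text{ and } x/|x|\to\om\,.
\]
There are also a Schwartz function $\psi$ on $\RR^2$ with $0\leq\psi\leq\psi(0)=1$ and, for each $R\geq10$, a field $\beta_R\in\cV$ such that
\begin{equation}\label{beam}
|\beta_R(x)-\psi(x'/R)\,V(x)|\leq CR^{-1}(1+|x'|/R)^{-4}\qquad\text{for } |x_3|\leq150\,,
\end{equation}
with $C$ independent of $R$.
\end{theorem}

\subsubsection*{Step 4 (Approximation with fast decay in a cone)}

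Consider the cone
\[
\Gamma:=\{x:\ 2|x-(x\cdot\om)\om|\leq x\cdot\om\}\,,
\]
and let $\cV_0$ be the space of fields in $\cV$ that are $o(|x|^{-4})$ in $\Gamma$. We prove the following in Section~\ref{S.Runge}.

\begin{theorem}\label{T.Runge}
Let $S\subset\Gamma$ be closed, possibly empty, and let $K$ be a compact set disjoint from $S$. Let $\Omega$ be the component of $\RR^3\setminus(K\cup S)$ that contains a half-space $\{x\cdot\om<t_0\}$. Assume that $O\setminus K\subset\Omega$ for some neighborhood $O$ of $K$. If $v$ is a Beltrami field near $K$ and $\delta'>0$, there is $w\in\cV_0$ with
\[
|w-v|<\delta'\ \text{ on }K\,,\qquad |x|^4|w|<\delta'\ \text{ on } S\,.
\]
\end{theorem}

\subsubsection*{Step 5 (From degenerate to stable orbits)}

We say that a periodic orbit of $v$ is {\em sheared} if, at one of its points, the quadratic form $n\mapsto n\cdot(n\cdot\nabla)v$ on the normal plane is not a multiple of $|n|^2$. The next theorem is proved in Section~\ref{S.stable}.

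\begin{theorem}\label{T.stable}
\begin{enumerate}
\item Let $v$ be a Beltrami field near a degenerate sheared periodic orbit $\gamma$. Then there is a sequence $w_j\to0$ in a finite-dimensional subspace of $\cV_0$ such that $v+w_j$ has a stable periodic orbit $\gamma_j$, with $\gamma_j\to\gamma$ in $C^\infty$.
\item Every analytic oriented knot is a degenerate sheared periodic orbit of a Beltrami field defined in a neighborhood of it.
\item Let $\ep$ be small enough and let $c$ be a circuit with $N_c\subset\{|x|\geq1/\ep\}$. If $v$ is a Beltrami field and $|x|^4v$ is admissible on the unit neighborhood of $N_c$, then every periodic orbit of $v$ that follows $c$ is sheared.
\end{enumerate}
\end{theorem}

\subsubsection*{Step 6 (Construction of the field)}

We begin by fixing the constants. Take $\ep$ as required by Theorems~\ref{T.orbits} and~\ref{T.stable}. Consider any points $y_j$ of the plane $x_3=0$ with $|y_{j+1}|\geq|y_j|+2R^2$ and any numbers $s_j\in[0,\frac23]$, and set
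\[
b:=1-\sum_js_j\,\psi\big((x'-y_j)/R\big)\,.
\]
Given $x'$, at most one $y_j$ is at distance less than $R^2$ from it, and the sum of $(1+|x'-y_j|/R)^{-4}$ over the remaining ones is $O(R^{-4})$. We can therefore fix $R$ so large that, for all such $y_j$ and $s_j$, the function $b$ is $\ep$-Lipschitz, takes values in $[0,1]$, is at least $3/4$ at distance $R^2$ or more from all the $y_j$, and satisfies
\begin{equation}\label{sumbeams}
\Big|\sum_js_j\beta_R(x-y_j)-(1-b)V\Big|\leq\frac{\ep^2}4\qquad\text{for }|x_3|\leq150\,.
\end{equation}
Next fix $\kappa$ and $D\geq10R^2$ so that Lemma~\ref{L.grid} applies, $\Sigma\subset\Gamma\cap\{|x|\geq1/\ep\}$, and $\big||x|^4u_*-U\big|\leq\ep^2/4$ on $\Sigma$.

\smallskip
{\em The prescribed components.} By Lemma~\ref{L.grid}, a diffeomorphism $\Psi_0$ maps $L_0$ onto a grid link. By the disk theorem~\cite[Chapter 8]{Hi76}, there is a compactly supported diffeomorphism $\Theta$ such that $\Psi:=\Theta\circ\Psi_0$ is the identity on $\BB$. Let $\mathcal G$ be the set of components of the grid link whose regions meet neither $\BB$ nor the support of $\Theta$, and let $S_0$ be the union of their regions. Then $\Psi(L_0)$ consists of the knots in $\mathcal G$ and of a finite link $L'$ disjoint from $S_0$. If $L_0$ is finite, we take instead $\Psi=\id$, $\mathcal G=\emptyset$ and $L'=L_0$.

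A $C^r$-small diffeomorphism supported near $L'$ makes this link analytic. We apply parts (ii) and (i) of Theorem~\ref{T.stable} to each component. This gives a union $K$ of disjoint closed tubes, disjoint from $S_0$, and a Beltrami field $v$ near $K$ whose stable orbits in the interior of $K$ include an arbitrarily $C^r$-small deformation of $L'$.

The complement of $K\cup S_0$ is connected. Choose paths in it from a point just outside each tube to a half-space $\{x\cdot\om<t_0\}$ that misses $K\cup\Gamma$. If the integer $T$ is large, the set
\[
S:=S_0\cup\big(\Sigma\cap\{\xi+\eta\geq T\}\big)
\]
misses these paths and a fixed neighborhood of $K$. Hence Theorem~\ref{T.Runge} applies to $v-u_*$. It yields a field $u_0:=u_*+w\in\cV$ that is as close as we wish to $v$ on $K$ and satisfies $\big||x|^4u_0-U\big|\leq\ep^2/2$ on $S$.

Since stable orbits persist, there is $\delta_0\in(0,1)$ with the following property. Every $u\in\cV$ with $\|u-u_0\|\leq\delta_0$ has a set of stable orbits $\Phi'(L')$, where $\Phi'$ is a diffeomorphism with $\|\Phi'-\id\|_{C^r(\RR^3)}<\delta$ that is the identity on $S_0$.

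\smallskip
{\em The induction.} Let $g_1,g_2,\dots$ be all the grid knots whose regions are contained in $S$. We construct fields $u_n\in\cV$, numbers $\delta_n>0$, and $y_n,s_n$ as above, such that
\begin{gather}
\Big||x|^4u_n-U+\sum_{j\leq n}s_j\beta_R(x-y_j)\Big|\leq\Big(\frac34-2^{-n-2}\Big)\ep^2\quad\text{on }S\,,\label{ind1}\\
\|u_n-u_{n-1}\|\leq2^{-n}\min_{j<n}\delta_j\,,\label{ind2}
\end{gather}
and such that every $u\in\cV$ with $\|u-u_n\|\leq\delta_n$ has a stable orbit isotopic to $g_n$ in the interior of $N(g_n)$. Each $y_n$ will be a site within $(\xi,\eta)$-distance $1/20$ of $(\ZZ+\frac12)\times\ZZ$. Note that~\eqref{ind1} holds for $n=0$.

Suppose that $u_{n-1}$ has been constructed. Let $c$ be the circuit that Lemma~\ref{L.grid} provides for $g_n$ and a very large $m$, and let $y_n$ be a site of $c$ as in part (ii) of that lemma. All the sites of $c$ are at Euclidean distance at least $D/10\geq R^2$ from $y_1,\dots,y_{n-1}$. Consider the fields
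\[
v_s:=u_{n-1}-s\,|y_n|^{-4}\beta_R(\,\cdot-y_n)\,,\qquad 0\leq s\leq\tfrac23\,.
\]
As $m\to\infty$ we have $|y_n|\to\infty$ and $\|v_s-u_{n-1}\|=O(|y_n|^{-3})$. Moreover,
\[
\big||x|^4|y_n|^{-4}-1\big|\leq C|y_n|^{-1}(1+|x-y_n|)^4\,,
\]
so~\eqref{beam} shows that $(|x|^4|y_n|^{-4}-1)\beta_R(x-y_n)\to0$ uniformly on $\Sigma$. For large $m$, therefore, \eqref{ind1} and~\eqref{ind2} hold with room to spare when $(u_n,s_n)$ is replaced by any $(v_s,s)$.

By~\eqref{sumbeams}, all the fields $|x|^4v_s$ are admissible on $S$. The profile is at least $3/4$ at the sites of $c$ when $s=0$, and at most $1/3$ at $y_n$ when $s=2/3$. By Theorem~\ref{T.orbits}, some $v_{s_n}$ has a degenerate periodic orbit that follows $c$. This orbit is isotopic to $g_n$ in the interior of $N(g_n)$, and it is sheared by Theorem~\ref{T.stable}(iii). We set $u_n:=v_{s_n}+w_j$, with $w_j$ given by Theorem~\ref{T.stable}(i). Both $\|w_j\|$ and $\sup_S|x|^4|w_j|$ tend to zero, so \eqref{ind1} and~\eqref{ind2} hold for large $j$. The persistence of the new stable orbit provides $\delta_n$ and completes the induction.

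\smallskip
{\em Conclusion.} By~\eqref{ind2}, the sequence $u_n$ converges to a field $u\in\cV$ with $\|u-u_n\|\leq\delta_n$ for all $n\geq0$. Hence each $g_n$ is mapped onto a stable orbit of $u$ by a diffeomorphism with compact support in the interior of $N(g_n)$.

Let $L$ be any link. We map it onto a grid link and translate the latter by $(T,T)$ in the coordinates $(\xi,\eta)$. All its components are now among the $g_n$. Their regions are disjoint and locally finite, so the corresponding diffeomorphisms combine into a single one. The composition of these maps is $\Phi_L$.

For $L_0$, let $\Phi''$ be obtained by combining the diffeomorphisms of the knots in $\mathcal G$. It is supported in $S_0$, and we take $\Phi_{L_0}:=\Phi''\circ\Phi'\circ\Psi$. This map agrees with $\Phi'$ on $\BB$, and on all of $\RR^3$ if $L_0$ is finite. Theorem~\ref{T.main} follows.

\section{Proof of Theorem~\ref{T.orbits}}\label{S.orbits}

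Set $\varrho:=\ep^{3/4}$. The error terms below refer to the limit $\ep\to0$ and are uniform over all circuits and admissible fields.

The maps
\[
(p,q,z)\mapsto(q+\pi,\,p,\,\pi/2-z)\,,\qquad (p,q,z)\mapsto(-p,\,-q,\,z+\pi)
\]
and the translations by $(\pi,\pm\pi,0)$ and $(0,0,2\pi)$ are isometries that preserve $U$ and $V$. They permute the bars and the posts, and the group they generate is transitive on bars. So each bar $e$ of $c$ has {\em adapted coordinates}, still denoted by $(p,q,z)$, in which it runs from $(0,0,\pi)$ to $(\pi,0,\pi)$ and the field is given by~\eqref{system} up to $O(\ep^2)$. On the box of $e$ and on those of the two adjacent posts we may, with the same error, replace $b$ by its value $b_e$ at the initial site of $e$.

The {\em core} of the post that precedes $e$ is the part of its box where $|p|,|q|\leq\varrho$. There
\begin{equation}\label{core}
\dot p=p+O(\ep)\,,\qquad \dot q=-q+O(\ep)\,,\qquad \dot z=2\ep+O(\varrho^2)>0\,.
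\end{equation}
Thus the field points strictly outward on the faces $p=\pm\varrho$ and strictly inward on the faces $q=\pm\varrho$. The {\em window} of $e$ is the rectangle
\[
W_e:=\{(\varrho,\alpha,\pi+h):\ |\alpha|\leq\varrho,\ |h|\leq1\}\,.
\]

\begin{lemma}\label{L.jump}
The trajectory that starts at $(\varrho,\alpha,\pi+h)\in W_e$ reaches the plane $p=\pi-\varrho$ in time $O(|\log\ep|)$. Until then $\dot p>0$, $q=o(1)$, $z=\pi+h+o(1)$ and
\begin{equation}\label{H}
H=\ep\,\big(1-b_e\,p\cos h+o(1)\big)\,.
\end{equation}
At the arrival point,
\begin{equation}\label{arrival}
q=\ep^{1/4}\big(2-\pi b_e\cos h+o(1)\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Write $\ell:=|\log\ep|$. We follow the trajectory while it stays in the subset of $N_c$ given by $\varrho\leq p\leq\pi-\varrho$, $|q|\leq1$, $|z-\pi|\leq2$. There $\dot p=\sin p\cos q+O(\ep)\geq\frac12\sin p$, so the elapsed time is $O(\ell)$. By~\eqref{system},
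\begin{equation}\label{Hdot}
\dot H=\ep b_e(H_p\sin z+H_q\cos z)+O(\ep^2)=\ep b_e(\dot p\cos z-\dot q\sin z)+O(\ep^2)\,.
\end{equation}
Initially $H=\ep+O(\varrho^2)$. Hence $H=O(\ep\ell)$, $z=\pi+h+O(\ep\ell^2)$, and
\[
|\sin q|\leq(|H|+\ep)/\sin p=O(\ep^{1/4}\ell)\,.
\]
The trajectory must therefore leave the set through $p=\pi-\varrho$. Integrating~\eqref{Hdot} with $z$ replaced by $\pi+h$, which causes an error $O(\ep^2\ell^3)$, gives~\eqref{H}. At the arrival point $H=\sin\varrho\sin q-\ep+o(\ep)$, and~\eqref{arrival} follows.
\end{proof}

Call a periodic orbit {\em regular} if it consists, for each bar of $c$ in turn, of an arc as in Lemma~\ref{L.jump} followed by an arc in the core of the next post that ends in the next window. For such an orbit the arrival points have $|q|\leq\varrho=o(\ep^{1/4})$, so
\begin{equation}\label{match}
\pi b_e\cos h=2+o(1)
\end{equation}
at every bar. Then~\eqref{H} reads $H=\ep(1-2p/\pi+o(1))$, which shows that $\dot z>0$ for $p\leq1$ and $\dot z<0$ for $p\geq\pi-1$. Together with~\eqref{core} and Lemma~\ref{L.jump}, this proves that regular orbits follow $c$. Since $\pi\cos1<2$ and $\pi/2<2$, Eq.~\eqref{match} also forces
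\begin{equation}\label{strict}
|h|<1\qquad\text{and}\qquad b_e>\tfrac12\,.
\end{equation}

Let us prove (i). Let $e_i$, with $i\in\ZZ/n\ZZ$, be the bars of $c$ in order. For $(\alpha,h)\in[-\varrho,\varrho]\times[0,1]$ we define two numbers $\alpha_i'(\alpha,h)$ and $h_i'(\alpha,h)$ as follows. Take the arrival point of the trajectory that starts at the corresponding point of $W_{e_i}$, and replace its coordinate $q$ by the nearest number in $[-\varrho,\varrho]$. In the coordinates adapted to $e_{i+1}$, the resulting point lies on one of the faces $q=\pm\varrho$ of the core, at height $z\leq\pi-8$. Follow its trajectory until it first meets one of the planes $p=\pm\varrho$, $z=\pi+2$. At that point set $\alpha_i':=q$. Set $h_i':=z-\pi$ if $p=\varrho$, and $h'_i:=2$ otherwise.

By~\eqref{core}, the trajectory stays in the core up to that time, and the field points strictly outward on all three exit faces. The exit point thus depends continuously on $(\alpha,h)$. So do $\alpha_i'$ and $h_i'$, because the two definitions of $h'_i$ agree on the edge $p=\varrho$, $z=\pi+2$.

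If the arrival point has $|q|\geq\varrho$, the exit is immediate. In this case $h_i'\leq-8$ for one sign of $q$ and $h_i'=2$ for the other. As $\frac34\leq b_{e_i}\leq1$, Eq.~\eqref{arrival} gives $q<-\varrho$ for $h=0$ and $q>\varrho$ for $h=1$. Now consider, on $([-\varrho,\varrho]\times[0,1])^n$, the $2n$ continuous functions
\[
h_i'(\alpha_i,h_i)-h_{i+1}\,,\qquad \alpha_i'(\alpha_i,h_i)-\alpha_{i+1}\,.
\]
The first one has opposite signs on the faces $h_i=0$ and $h_i=1$. The second one is nonnegative on the face $\alpha_{i+1}=-\varrho$ and nonpositive on the face $\alpha_{i+1}=\varrho$. By the Poincar\'e--Miranda theorem~\cite{Ku97}, these sign conditions imply that the functions have a common zero. There $h_i'\in[0,1]$, so no arrival point has been modified and each trajectory leaves the core at the chosen point of the next window. This is a regular orbit.

To prove (ii), let $J$ be the set of $s$ for which $X_s$ has a regular orbit. It contains $0$ by the above, and it does not contain $1$ by~\eqref{strict}. It is closed, because windows and cores are compact and the periods are bounded for fixed $\ep$ and $c$. By~\eqref{core} and~\eqref{strict}, a regular orbit enters each core transversally at an interior point of a face, stays in the interior, and leaves transversally at an interior point of the window. Hence its continuation to a nearby field, when it exists, is again regular. By the implicit function theorem, the regular orbits for $s=\max J$ must be degenerate. \qed

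\section{Proof of Lemma~\ref{L.grid}}\label{S.grid}

We first put a link $L$ in grid position, treating $(\xi,\eta,z)$ as Euclidean coordinates. Almost every ray from a point outside $L$ misses $L$. After a rigid motion we may thus assume that $L$ misses the closed ray from the origin with direction $-(1,1,0)$.

Let $\phi_\tau$ be the gradient flow on the unit sphere that has this direction as its source and the opposite one as its sink. Consider the diffeomorphism $\rho\nu\mapsto\rho\,\phi_{\tau(\rho)}(\nu)$, where $\rho\geq0$, $|\nu|=1$, and $\tau(\rho)$ is smooth and vanishes near $0$. The directions of the points of $L$ in any closed ball form a compact set that misses the source. So, if $\tau$ grows fast enough, the image of $L$ lies in the cone $\{\xi,\eta\geq\rho/2\}$. Dividing $z$ by $1+\xi^2$, we obtain a link on which $z$ is bounded and on which both $\xi$ and $\eta$ are positive and proper.

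After a small perturbation, the projection to the $(\xi,\eta)$-plane is a regular diagram with finitely many crossings in each compact set. We now proceed as for finite links. We turn the diagram in a small disk around each crossing so that the underpass is parallel to the $\xi$-axis and the overpass to the $\eta$-axis. We replace the remaining arcs by nearby staircases and shift the edges slightly so that no two are collinear. Finally, we move the edges parallel to the $\xi$-axis to height $0$ and the others to height $100$, inserting vertical edges at the corners; this respects all the crossings. These isotopies are locally finite and have bounded speed, so they extend to ambient isotopies~\cite[Chapter~8]{Hi76}.

By properness, the $\xi$- and $\eta$-coordinates of the vertices form a set of positive numbers with no accumulation point. Let $f$ be an increasing diffeomorphism of $\RR$ that maps this set into the positive integers. Then $(\xi,\eta,z)\mapsto(f(\xi),f(\eta),z)$ produces a grid link.

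Let us now construct the circuit. We measure horizontal distances in $(\xi,\eta)$, and take $m$ larger than the $\xi$-coordinates of all the vertices of $g$. Replace each low edge, say from $(i,j)$ to $(i',j)$, by the simple polygonal arc with vertices
\[
(i,j),\ (i,j+\tfrac14),\ (m+\tfrac12,j+\tfrac14),\ (m+\tfrac12,j-\tfrac14),\ (i',j-\tfrac14),\ (i',j)\,.
\]
The high edges are left as they are. For each vertical edge choose a {\em corner site}: a nearest even site if the edge ascends, and a nearest odd site if it descends.

From any site, two consecutive steps can produce each of the four displacements $(\pm\pi,\pm\pi)$ in $(p,q)$. Hence, for large $D$, each of our horizontal arcs has a path of steps in its $\frac1{100}$-neighborhood that runs from its initial corner site to its final one. Erasing loops, we may assume that this path is simple.

Every step can be lifted to a bar whose height lies in any given interval of length $10$. On the low paths we choose heights in $[10,20]$ for the steps that leave even sites and in $[-20,-10]$ for those that leave odd sites. On the high paths we use the same intervals shifted by $100$. The vertical segments between consecutive bars then have length at least $20$. They ascend over even sites and descend over odd ones, the corner sites included, so they are posts.

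Two boxes can only overlap if they lie over the same site or the same step. The paths are simple, distinct low paths are disjoint, and so are distinct high paths. A corner site belongs only to the two paths that end there. Any other site or step shared by a low and a high path carries boxes at different heights. We have thus obtained a circuit $c$. For large $D$, the unit neighborhood of $N_c$ lies in the interior of $N(g)$.

To isotope $c$ to $g$, shrink the posts other than the corner ones, bringing each path to the plane $z=0$ or $z=100$. Each path is now a simple arc in its own open planar half-strip, where it is isotopic to a segment with its endpoints fixed. Then slide the corner posts onto the vertical edges of $g$. This proves (i).

A low path must meet the disk of radius $1/25$ centered at $(m+\frac12,j)$, since this disk separates its endpoints in the $\frac1{100}$-neighborhood of the arc. On the other hand, all the arcs are at distance at least $1/4$ from $\{m'+\frac12\}\times\ZZ$ when $m'<m$. This proves~(ii). \qed

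\section{Proof of Theorem~\ref{T.damp}}\label{S.damp}

For $k,a\in\CC^3$ with $k\cdot k=1$ (the product is bilinear), set
\[
\Pi(k)a:=\tfrac12\big(a-(k\cdot a)k+ik\times a\big)\,.
\]
Then $\Pi(k)a\,\e^{ik\cdot x}$ is a complex Beltrami field. For $f\in C^1(\mathbb S^2)$ we have
\begin{equation}\label{Herglotz}
\bigg|\int_{\mathbb S^2}f(k)\,\e^{ik\cdot x}\,dS(k)\bigg|\leq\frac{C\|f\|_{C^1}}{1+|x|}\,.
\end{equation}
Indeed, the integral equals $\int_{-1}^1F(\tau)\,\e^{i\tau|x|}\,d\tau$, where $F(\tau)$ is the integral of $f$ in the azimuthal angle over the circle $k\cdot x=\tau|x|$. Since $|F'(\tau)|\leq C\|f\|_{C^1}(1-\tau^2)^{-1/2}$, one can integrate by parts once.

Let $\varphi:=\varphi_0*\varphi_0$, where $\varphi_0\geq0$ is a smooth radial function on $\RR^2$ with integral $1$, supported in the disk of radius $1/2$. The Fourier transform $\psi$ of $\varphi$ is a Schwartz function with $0\leq\psi\leq\psi(0)=1$.

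We have $U=\re\sum_{j=1}^3a_j\e^{ix_j}$ with
\[
a_1=B(0,-i,1)\,,\qquad a_2=C(1,0,-i)\,,\qquad a_3=A(-i,1,0)\,.
\]
If $\mathbf e_j$ is the standard basis, then $\Pi(\mathbf e_j)a_j=a_j$. For $R\geq10$ define the beams
\[
w_{j,R}(x):=\int_{\mathbf e_j^\perp}\varphi(\zeta)\,\Pi(k)a_j\,\e^{ik\cdot x}\,d\zeta\,,\qquad k:=\frac{\zeta+\sqrt{R^2-|\zeta|^2}\,\mathbf e_j}R\,.
\]
They have the form~\eqref{Herglotz} with $\|f\|_{C^1}=O(R^3)$, so $\|w_{j,R}\|=O(R^3)$.

Set $\beta_R:=\re w_{3,R}$. For $j=3$ and $|x_3|\leq150$, the function
\[
\zeta\mapsto\varphi(\zeta)\big(\Pi(k)a_3\,\e^{ik_3x_3}-a_3\,\e^{ix_3}\big)
\]
is $O(1/R)$ in $C^4$. Its integral against $\e^{i\zeta\cdot x'/R}$ is $w_{3,R}-\psi(x'/R)a_3\e^{ix_3}$, so integration by parts gives~\eqref{beam}.

The integrals $W_j:=\int_{10}^\infty R^{-5}w_{j,R}\,dR$ converge in the norm $\|\cdot\|$. Writing $\nu:=x/|x|$ and substituting $R=|x|/s$, we get
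\[
|x|^4\e^{-ix_j}W_j(x)=\int_0^{|x|/10}s^3\int\varphi(\zeta)\,\Pi(k)a_j\,\e^{is\theta(\zeta)}\,d\zeta\,ds\,,
\]
where $\theta(\zeta):=\zeta\cdot\nu+\nu_j\big(\sqrt{R^2-|\zeta|^2}-R\big)$. For $\nu$ near $\om$, the projection of $\nu$ to $\mathbf e_j^\perp$ has length at least $1/2$. Then $|\nabla\theta|\geq1/4$ on the support of $\varphi$, while all the derivatives of $\theta$ and of the amplitude are bounded uniformly in $R\geq10$. Hence the inner integral is $O((1+s)^{-5})$, uniformly in $x$.

For fixed $s$, as $|x|\to\infty$ and $\nu\to\om$, the inner integral tends to $\psi(s\om^j)a_j$, where $\om^j\neq0$ is the projection of $\om$ to $\mathbf e_j^\perp$. By dominated convergence,
\[
|x|^4\e^{-ix_j}W_j(x)\to c_ja_j\,,\qquad c_j:=\int_0^\infty s^3\psi(s\om^j)\,ds>0\,.
\]
It suffices to take $u_*:=\re\sum_jW_j/c_j$. \qed

\section{Proof of Theorem~\ref{T.Runge}}\label{S.Runge}

Write $x=y+t\om$ with $y\perp\om$, so that $\Gamma=\{|y|\leq t/2\}$, and set $Z:=K\cup S$. Let $\cX$ be the Banach space of continuous maps $f:Z\to\CC^3$ that are $o(|x|^{-4})$, with the norm $\sup(1+|x|)^4|f|$.

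For a unit vector $e\perp\om$ and a complex $\tau$ with $|\re\tau|<1/2$ and $\im\tau\geq0$, put
\[
k(\tau,e):=\sqrt{1-\tau^2}\,e+\tau\om\,,\qquad P_{\tau,e,a}(x):=\Pi(k(\tau,e))a\,\e^{ik(\tau,e)\cdot x}\,.
\]
In this half-strip $|\tau|^2\leq|1-\tau^2|$, so the derivative of $\sqrt{1-\tau^2}$ has modulus at most~$1$. In particular $|\im\sqrt{1-\tau^2}|\leq\im\tau$. For $x\in\Gamma$ it follows that
\begin{equation}\label{phase}
|\partial_\tau(k\cdot x)|\geq t/2\,,\qquad |\e^{ik\cdot x}|\leq\e^{-t\im\tau/2}\,.
\end{equation}
Thus, for $\im\tau>0$, the wave $P_{\tau,e,a}$ is an element of $\cX$ that depends continuously on $(\tau,e)$ and holomorphically on $\tau$.

Given $a\in\CC^3$ and $f\in C^\infty_c((-\frac14,\frac14)\times\mathbb S^1)$, consider the wave packets
\[
w_\tau:=\iint f(\sigma,e)\,P_{\sigma+\tau,e,a}\,d\sigma\,de\,,\qquad |\re\tau|<\tfrac14\,,\quad\im\tau\geq0\,.
\]
Integrating by parts in $\sigma$ and using~\eqref{phase}, we find that $w_\tau=O((1+|x|)^{-5})$ on $\Gamma$, locally uniformly in $\tau$ up to the real axis. Hence $\tau\mapsto w_\tau\in\cX$ is continuous up to the real axis. Let $\mathcal H$ be the complex span of all the packets with real $\tau$. By~\eqref{Herglotz}, the real parts of its elements belong to $\cV_0$.

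Let $\chi$ be a smooth function, equal to $1$ near $K$, with compact support in the part of $O$ where $v$ is defined. Then $\chi v$ equals $v$ on $K$ and vanishes on $S$, so it is enough to show that $\chi v$ lies in the closure of $\mathcal H$ in $\cX$. By the Hahn--Banach theorem, we must prove that $\mu(\chi v)=0$ whenever $\mu\in\cX^*$ vanishes on $\mathcal H$.

The function $\mu(w_\tau)$ is holomorphic for $\im\tau>0$, continuous up to the real axis, and zero there. By the reflection principle it vanishes identically. Letting $f$ concentrate at a point $(0,e)$, we obtain
\begin{equation}\label{evanescent}
\mu(P_{is,e,a})=0\qquad\text{for all }s>0\text{ and all } e,a\,.
\end{equation}

We next build a fundamental solution out of these evanescent waves. Weyl's plane wave expansion states that, for $t>0$,
\[
\frac{\e^{i|x|}}{4\pi|x|}=\frac i{8\pi^2}\int_{\om^\perp}\e^{i(\zeta\cdot y+\tau t)}\,\frac{d\zeta}\tau\,,\qquad\tau:=\sqrt{1-|\zeta|^2}\in[0,1]\cup i\RR_+\,.
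\]
The integral over $|\zeta|<\sqrt2$ defines a smooth function on all of $\RR^3$ that is annihilated by $\Delta+1$. Subtracting it from the left-hand side, we get a fundamental solution $E$ of $-\Delta-1$ with
\begin{equation}\label{E}
E(x)=\frac1{8\pi^2}\int_1^\infty\!\!\int_{\mathbb S^1}\e^{ik(is,e)\cdot x}\,de\,ds\qquad\text{for }t>0\,.
\end{equation}
In particular, $E$ and each of its derivatives are $O(\e^{-t})$ for $t\geq1$, uniformly in $y$.

The operator $Q:=\nabla\Div+\rot+1$ satisfies
\begin{equation}\label{Q}
Q(\rot-1)=(\rot-1)Q=-\Delta-1\,,\qquad Q(a\,\e^{ik\cdot x})=2\Pi(k)a\,\e^{ik\cdot x}\,.
\end{equation}
For $\bar x\notin Z$, define $g(\bar x)\in\CC^3$ by
\[
a\cdot g(\bar x):=\mu\big(Q(Ea)(\,\cdot-\bar x)\big)\,,\qquad a\in\CC^3\,.
\]
The decay of $E$ allows us to differentiate under $\mu$. Hence $(\Delta+1)g=0$, and $g$ is real analytic outside $Z$. If $\bar x\cdot\om<\min_Zt$, then $g(\bar x)=0$ by \eqref{evanescent}--\eqref{Q}. Therefore $g=0$ on $\Omega$.

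The field $F:=(\rot-1)(\chi v)=\nabla\chi\times v$ has compact support in $O\setminus K\subset\Omega$, and $\chi v=Q(E*F)$ by~\eqref{Q}. We conclude that $\mu(\chi v)=\int F\cdot g\,d\bar x=0$. \qed

\section{Proof of Theorem~\ref{T.stable}}\label{S.stable}

We start with (i). The orbit $\gamma$ is analytic because $v$ is. Choose an analytic orthonormal normal frame $n_1,n_2$ and use the coordinates
\[
(s,y)\mapsto\gamma(s)+y_1n_1(s)+y_2n_2(s)\,,
\]
where $s\in\RR/\ell\ZZ$ is arc length. We identify $y$ with $y_1+iy_2$.

\begin{lemma}\label{L.jets}
For every $d\geq1$ and every analytic $f:\RR/\ell\ZZ\to\CC$, there is a Beltrami field near $\gamma$ of the form $w=\nabla_y\re(f(s)y^d)+O(|y|^d)$.
\end{lemma}

\begin{proof}
Let $F_0:=\re(f(s)y^{d+1})\,n_1(s)/(d+1)$. By the Cauchy--Kowalewski theorem, the equation $(\Delta+1)F=0$ has a solution near $\gamma$ with the same Cauchy data as $F_0$ on the strip $y_2=0$. The operator $\Delta-\Delta_y$ lowers the order of vanishing in $y$ by at most one, and $\Delta_yF_0=0$. Hence $(\Delta+1)(F-F_0)=O(|y|^d)$.

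If the lowest homogeneous term of $F-F_0$ in $y$ had degree at most $d+1$, it would be harmonic in $y$ with zero Cauchy data, and thus zero. So $F=F_0+O(|y|^{d+2})$. By~\eqref{Q}, the field $w:=QF$ is a Beltrami field, and $w=\nabla\Div F_0+O(|y|^d)$ has the required form.
\end{proof}

For a small divergence-free field $w$, the return map of $v+w$ to the disk $s=0$ preserves the flux form $m_w(y)\,dy_1\wedge dy_2$, which we normalize so that $m_0(0)=1$. In the coordinates $(\int_0^{y_1}m_w\,dy_1,\,y_2)$ it becomes an area-preserving map $P_w$. Let $J(w)$ be its $3$-jet at the origin. This is a point of the finite-dimensional manifold of $3$-jets at $0$ of area-preserving maps, which need not fix $0$.

We identify the tangent space at $J(0)$ with the real polynomials in $y_1,y_2$ of degree at most $4$ and without constant term. Under this identification, $DJ(0)w$ is the Taylor polynomial of the Hamiltonian of the field $Y:=\partial_t|_{t=0}\,P_0^{-1}\circ P_{tw}$. We claim that $DJ(0)$ maps the local Beltrami fields onto this space.

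Let $M_s$, for $0\leq s\leq\ell$, be the linearized holonomy of $v$ from the normal plane at $\gamma(0)$ to the one at $\gamma(s)$. For $w$ as in Lemma~\ref{L.jets}, variation of constants gives
\[
Y(y)=\int_0^\ell M_s^{-1}\big[\nabla_y\re(f(s)y^d)\big](M_sy)\,\frac{ds}{|v(\gamma(s))|}+O(|y|^d)\,.
\]
The dependence of the coordinates on $w$ only affects the error term, because $m_w-m_0=O(|y|^d)$. The product $|v(\gamma(s))|\det M_s$ is constant, since $v$ is divergence-free. By the Cauchy--Riemann equations, the Hamiltonian of $Y$ is then a nonzero constant times
\[
\im\int_0^\ell f(s)\,(M_sy)^d\,ds+O(|y|^{d+1})\,.
\]

A linear functional that annihilates these leading terms for all $f$ annihilates the real and imaginary parts of $(M_sy)^d$ for every $s$. The symmetric part of $M_s'M_s^{-1}$ is that of $\nabla v/|v|$ on the normal plane. As $\gamma$ is sheared, $M_s$ is not always conformal. Hence the complex-valued linear forms $y\mapsto M_sy$ are not all proportional, and by continuity infinitely many of them are pairwise nonproportional. The $d$-th powers of $d+1$ such forms span all the homogeneous polynomials of degree $d$, by the Vandermonde determinant. So the leading term can be any real homogeneous polynomial of degree $d$. Taking $d=1,2,3,4$ in turn proves the claim.

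The vector $DJ(0)w$ depends continuously on finitely many derivatives of $w$ along $\gamma$. We apply Theorem~\ref{T.Runge} with $S=\emptyset$ and with $K$ a thin tube around $\gamma$. It yields a finite-dimensional subspace of $\cV_0$ on which $J$ is a submersion at $0$.

The jet $J(0)$ fixes the origin, and its linear part has determinant $1$ and trace $2$. Such a matrix is a limit of elliptic matrices of determinant $1$ whose eigenvalues are not roots of unity of order at most $4$. The first Birkhoff invariant can then be made nonzero by an arbitrarily small area-preserving change of the cubic terms. Hence $J(0)$ is a limit of jets with a stable fixed point at the origin. These jets are of the form $J(w_j)$ with $w_j\to0$, which proves (i).

For (ii) we use \cite[Theorem 3.1]{EP12}. It states that an analytic vector field tangent to an embedded oriented analytic surface, whose dual $1$-form is closed on the surface, extends to a Beltrami field in a neighborhood of the surface. Take an analytic strip that contains the knot, with Fermi coordinates $(s,\rho)$, so that its metric is $(1+O(\rho))\,ds^2+d\rho^2$. Let $f(s):=\cos(2\pi s/\ell)$. The field dual to the closed form $ds+d(f(s)\rho^2/2)$ is
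\[
(1+O(\rho))\,\partial_s+f(s)\rho\,\partial_\rho\,.
\]
Its extension $v$ has the knot as a periodic orbit, with multiplier $\exp\int_0^\ell f\,ds=1$ along the strip. On the knot $|v|=1$ and $\Div v=0$, so the form $n\cdot(n\cdot\nabla)v$ is traceless on the normal plane. Its value at $n=\partial_\rho$ is $f(s)$, so the orbit is sheared.

For (iii), let $U_0$ be the field $U$ with $\ep=0$. In the coordinates adapted to a bar, an orbit that follows $c$ contains a point $x_*$ with $p=\pi/2$ and $|q|\leq1$. The Beltrami field $|x_*|^4v-U_0$ is $O(\ep)$ on the unit ball centered at $x_*$, so its gradient at $x_*$ is $O(\ep)$ too. At this point
\[
U_0=\cos q\,\partial_p+2\sin q\,\partial_z\,,
\]
and the Lie derivative along $U_0$ of the Euclidean metric $2dp^2+2dq^2+dz^2$ is $4\cos q\,dq\,dz$. On the plane normal to $U_0$ this quadratic form is indefinite, uniformly for $|q|\leq1$. For small $\ep$ the same is true for $v$, so the orbit is sheared. \qed

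\section{Applications and examples}\label{S.examples}

We first record that Steps~1 and~2 alone give the result on ABC flows.

\begin{proof}[Proof of Theorem~\ref{T.ABC}]
At a zero of $U$ we would have
\[
B^2=A^2\cos^2x_3+C^2\sin^2x_2\leq A^2+C^2\,,
\]
whereas $B^2-C^2=4\ep>A^2$. A field $X$ with $\sup|X-U|\leq\ep^2$ is admissible on $\RR^3$ with profile $1$. Map the given link onto a grid link. By Lemma~\ref{L.grid} and Theorem~\ref{T.orbits}(i), each component $g$ is isotopic in the interior of $N(g)$ to a periodic orbit of $X$. The regions are disjoint and locally finite, so these isotopies combine into a diffeomorphism of~$\RR^3$.
\end{proof}

Next we show that a growth bound rules out global control of the diffeomorphism.

\begin{proof}[Proof of Theorem~\ref{T.sharp}]
Let $\mathcal F_n$ be the set of divergence-free fields on $\RR^3$ such that $\rot u=\la u$ for some $\la\in[-n,n]$, $|u|\leq nG$, and $\max_{|x|\leq1}|u|\geq1/n$. By elliptic estimates, $\mathcal F_n$ is compact for locally uniform convergence. Its elements are analytic and nonzero, so they do not vanish on any open set.

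By compactness there is $\ell_n\in(0,\frac1{2n})$ with the following property. For all $u\in\mathcal F_n$ and $|x_0|\leq4n^2$, there is a point $y$ with $|y-x_0|<\frac1{2n}$ such that some Cartesian component of $u$ has no zeros in the closed ball of center $y$ and radius $\ell_n$. Such a ball contains no periodic orbit.

Let $\BB_n$ be the unit ball centered at $P_n:=(3n,0,0)$. Choose finitely many disjoint round circles in $\BB_n$ so that every ball of radius $\ell_n/n$ inside $\BB_n$ contains one of them. The union $L$ of all these circles is a locally finite link.

Suppose that $\Phi$ is bi-Lipschitz and that $\Phi(L)$ consists of periodic orbits of a Beltrami field with $|u|=O(G)$. For large $n$ we have $u\in\mathcal F_n$ and $|\Phi(0)|\leq n$, and both $\Phi$ and $\Phi^{-1}$ are $n$-Lipschitz. Take $x_0:=\Phi(P_n)$ and $y$ as above. The ball of center $\Phi^{-1}(y)$ and radius $\ell_n/n$ lies in $\BB_n$, so it contains a component of $L$. The image of this component is a periodic orbit within distance $\ell_n$ of $y$, which is a contradiction.
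\end{proof}

\begin{example}\label{E.diag}
In \cite[Example 8.1]{EP12}, the question of Etnyre and Ghrist is answered by applying the realization theorem to one locally finite link that contains countably many prescribed sublinks. This covers all finite links. It cannot yield part~(ii) of Theorem~\ref{T.main}, even without decay, because no locally finite link contains all the others.

Indeed, let $L$ be a link with components $K_1,K_2,\dots$, and join two of them by an edge if their linking number is nonzero. A Seifert surface is compact, so each vertex of this graph has finite degree. Hence the set $F_n$ of components at graph distance at most $n$ from $K_n$ is finite. Take an infinite chain $C_0,C_1,\dots$ in which consecutive components have linking number one and the knot type of $C_n$ does not occur in $F_n$, for each $n\geq1$. If a diffeomorphism mapped the chain into $L$, it would send $C_0$ to some $K_n$ and therefore $C_n$ to an element of $F_n$, which is impossible.

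By contrast, the field of Theorem~\ref{T.main} and the ABC flows of Theorem~\ref{T.ABC} contain all such chains, for every one of the uncountably many sequences of knot types.
\end{example}

\begin{thebibliography}{99}\frenchspacing

\bibitem{BFP23}
P. Berger, A. Florio, D. Peralta-Salas, Steady Euler flows on $\RR^3$ with wild and universal dynamics, Comm. Math. Phys. 401 (2023) 937--983.

\bibitem{Ca77}
G.A. Carpenter, A geometric approach to singular perturbation problems with applications to nerve impulse equations, J. Differential Equations 23 (1977) 335--367.

\bibitem{Cr95}
P.R. Cromwell, Embedding knots and links in an open book I: Basic properties, Topology Appl. 64 (1995) 37--58.

\bibitem{Do86}
T. Dombre, U. Frisch, J.M. Greene, M. H\'enon, A. Mehr, A.M. Soward, Chaotic streamlines in the ABC flows, J. Fluid Mech. 167 (1986) 353--391.

\bibitem{ELP20}
A. Enciso, A. Luque, D. Peralta-Salas, Beltrami fields with hyperbolic periodic orbits enclosed by knotted invariant tori, Adv. Math. 373 (2020) 107328.

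\bibitem{EPP26}
A. Enciso, J. Pe\~nafiel-Tom\'as, D. Peralta-Salas, Counterexamples to Grad's conjecture of any knot type, arXiv:2611.21574.

\bibitem{EP12}
A. Enciso, D. Peralta-Salas, Knots and links in steady solutions of the Euler equation, Ann. of Math. 175 (2012) 345--367; arXiv:1003.3122.

\bibitem{EP15}
A. Enciso, D. Peralta-Salas, Existence of knotted vortex tubes in steady Euler flows, Acta Math. 214 (2015) 61--134.

\bibitem{EPR23}
A. Enciso, D. Peralta-Salas, \'A. Romaniega, Beltrami fields exhibit knots and chaos almost surely, Forum Math. Sigma 11 (2023) e56.

\bibitem{EG00}
J. Etnyre, R. Ghrist, Contact topology and hydrodynamics III: knotted orbits, Trans. Amer. Math. Soc. 352 (2000) 5781--5794.

\bibitem{Ga19}
A.V. Gavrilov, A steady Euler flow with compact support, Geom. Funct. Anal. 29 (2019) 190--197.

\bibitem{Gh97}
R. Ghrist, Branched two-manifolds supporting all links, Topology 36 (1997) 423--448.

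\bibitem{Hi76}
M.W. Hirsch, {\em Differential topology}, Springer, New York, 1976.

\bibitem{Ku97}
W. Kulpa, The Poincar\'e--Miranda theorem, Amer. Math. Monthly 104 (1997) 545--550.

\bibitem{MXYZ16}
T. McMillen, J. Xin, Y. Yu, A. Zlato\v s, Ballistic orbits and front speed enhancement for ABC flows, SIAM J. Appl. Dyn. Syst. 15 (2016) 1753--1782.

\bibitem{Mo85}
H.K. Moffatt, Magnetostatic equilibria and analogous Euler flows of arbitrarily complex topology. I, J. Fluid Mech. 159 (1985) 359--378.

\bibitem{Na14}
N. Nadirashvili, Liouville theorem for Beltrami flow, Geom. Funct. Anal. 24 (2014) 916--921.

\bibitem{SM71}
C.L. Siegel, J.K. Moser, {\em Lectures on celestial mechanics}, Springer, New York, 1971.

\end{thebibliography}
\end{document}
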